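# Why is a near-critical system of 2-linear Boolean equations solvable with probability $c(\lambda)n^{-1/12}$? A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each edge $e=ij$ of $G(n,p)$ or $G(n,m)$ is given an equation $x_i+x_j=b_e \pmod 2$, where the $b_e$ are independent and $\Pr(b_e=1)=\hat p$. Pittel and Yeum studied the probability that this system is solvable when $\hat p\in\{1/2,1\}$ and the average degree is $1+\lambda n^{-1/3}$, $|\lambda|=o(n^{1/12})$. We give a short, self-contained proof of their theorem, with the two constants in its formula for $\lambda\to\infty$ corrected. The same argument covers every $\hat p\in(0,1]$ and the whole range of $\lambda$. It therefore turns their upper bound for the probability of 2-colorability into an asymptotic equality, and confirms their conjecture for general $\hat p$.

## 1. Introduction

A graph $G$ on $[n]$, with a bit $b_e$ on each edge, defines the system
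$$x_i+x_j=b_e\pmod 2,\qquad e=ij\in E(G),\tag{1.1}$$
in Boolean unknowns $x_1,\dots,x_n$. A solution exists exactly when the bits along every cycle have an even sum. If all the bits are ones, this says that $G$ is 2-colorable.

Let $G$ be $G(n,p)$ or $G(n,m)$. Given $G$, let the bits be independent with $\Pr(b_e=1)=\hat p$, and write $S_n$ for the number of solutions. Kolchin [4] showed, for subcritical multigraphs, that $\Pr(S_n>0)$ has order $(1-2m/n)^{1/4}$. Pittel and Yeum [6] followed this probability through the phase transition, where its order is $n^{-1/12}$. Our aim is a simpler proof of their result.

The statement requires some notation. Define $\varepsilon_r$ and $f_r$ by
$$\varepsilon_r=\frac{(6r)!}{2^{5r}3^{2r}(3r)!\,(2r)!},\qquad f_0=1,\qquad \sum_{k=0}^r f_kf_{r-k}=\varepsilon_r,\tag{1.2}$$
and put
$$A(\alpha,\lambda)=\frac{e^{-\lambda^3/6}}{3^{(\alpha+1)/3}}\sum_{k\ge0}\frac{(3^{2/3}\lambda/2)^k}{k!\,\Gamma((\alpha+1-2k)/3)},\tag{1.3}$$
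$$c(\lambda)=\sum_{r\ge0}c_r(\lambda),\qquad c_r(\lambda)=e^{3/8}\sqrt{2\pi}\;\frac{f_r}{2^r}\,A(3r+\tfrac14,\lambda),\tag{1.4}$$
$$\kappa=\kappa(\hat p)=(2\hat p)^{-1/4}\exp\Big(\frac18-\frac{(1-\hat p)^2}{2}\Big).$$

**Theorem 1.1.** *Fix $\hat p\in(0,1]$, and let*
$$m=\frac n2(1+\lambda n^{-1/3}),\qquad p=\frac{1+\lambda n^{-1/3}}{n},\qquad |\lambda|=o(n^{1/12}).$$
*For $G(n,p)$ and for $G(n,m)$,*
$$\Pr(S_n>0)\sim\kappa(\hat p)\,c(\lambda)\,n^{-1/12}.\tag{1.5}$$
*The function $c$ is positive and continuous, and*
$$c(\lambda)\sim\begin{cases}e^{3/8}|\lambda|^{1/4},&\lambda\to-\infty,\\[2pt] \dfrac{e^{3/8}}{2\cdot3^{3/4}}\,\lambda^{1/4}\exp(-4\lambda^3/27),&\lambda\to\infty.\end{cases}\tag{1.6}$$

**Notes.** 1. Since $\kappa(1/2)=1$ and $\kappa(1)=2^{-1/4}e^{1/8}$, these two values of $\hat p$ give parts (i) and (ii) of Theorem 1.1 in [6], subject to the next note. For $\hat p=1$ and $\lambda\to\infty$, only an upper bound was obtained there. The factor $\kappa(\hat p)$ for general $\hat p$ was conjectured there.

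2. One line of the theorem in [6] is incorrect as printed. (We cite the arXiv version.) For $\lambda\to\infty$ it gives $\frac{e^{3/8}}{4\cdot 3^{3/4}}\lambda^{1/4}\exp(-10\lambda^3/81)$, which by (1.6) is not the asymptotic value of the series (1.4). The difference comes from two slips in (2.3.32)–(2.3.33) of [6]. At the saddle point found there, the exponent is
$$\Big(-\frac16-\frac4{81}+\frac1{18}+\frac1{81}\Big)\lambda^3=-\frac{4}{27}\lambda^3,$$
and its second derivative is $-27/(4\lambda^3)$ rather than $-27/\lambda^3$. As $4/27>10/81$, the upper bound in part (ii) also holds with the printed constants.

3. The proof in [6] truncates the largest excess of a component. It needs the FKG inequality, limit theorems for the near-critical graph, Wright's coefficientwise inequalities [8], and bounds for two truncated recurrences. The errors are then estimated separately in three ranges of $\lambda$, and 2-colorability requires a further enumeration.

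We truncate the *total* excess $r$ instead. Solvability with a large $r$ is exponentially unlikely for an elementary reason, so nothing about the typical structure of the graph is needed. For the remaining $r$, positivity of coefficients reduces the enumeration to cubic kernels, with an error that is uniform in $r$. One integral estimate then serves all $r$, $\lambda$ and $\hat p$. The only tools quoted are the tree function, Lagrange inversion, the formulas of Stirling and Hankel, and Laplace's method; see [2].

4. Several ingredients are not ours. Cores and kernels go back to Wright [7]. The function $A$ and its integral form are due to Janson, Knuth, Łuczak and Pittel [3]. From [6] we take the passage to a contour integral, the use of a radius depending on $r$, and the observation that at most half of the missing edges of a connected bipartite graph keep it bipartite. Daudé and Ravelomanana [1] treated a closely related model with $\hat p=1/2$.

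The closest later work is by de Panafieu and Ravelomanana [5], who reprove some results of [6] by the method of [3]. Like us, they weight the components of cubic kernels and attach a generating function to each kernel edge. Their main theorem counts multigraphs with a given number of edges. It does not state the constants for simple graphs or the asymptotics (1.6).

Section 2 deals with $G(n,p)$. In 2.1 we split the probability according to the excess and write each part as a coefficient. In 2.2 we estimate the generating functions involved, and in 2.3 we extract the coefficients and sum them. Section 3 passes to $G(n,m)$. The Appendix verifies the integral form of $A$.

## 2. Solvability probability: $G(n,p)$

Throughout, $N=\binom n2$, $w=p/(1-p)$ and $\eta=1-2\hat p\in[-1,1)$. Implied constants may depend on $\hat p$.

### 2.1. Representing $\Pr(S_n>0)$ by coefficients of power series

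Let $v(G)$, $e(G)$ and $k(G)$ count the vertices, edges and components of $G$. Let $\Pi(G)$ be the probability, over the bits, that (1.1) is solvable. Repeatedly deleting vertices of degree at most 1 leaves the *core* of $G$ and does not change $\Pi$. The *excess* $\mathcal E(G)$ is the number of edges of the core minus its number of vertices. Set
$$P_r=\Pr\big(S_n>0,\ \mathcal E(G(n,p))=r\big).$$

**Lemma 2.1.1.** *There is $\theta=\theta(\hat p)<1$ such that $\sum_{r\ge R}P_r\le\theta^R$ for all $n$, $p$ and all integers $R\ge0$.*

**Proof of Lemma 2.1.1.** The number of edges outside a spanning forest is $X(G)=e(G)-n+k(G)$, and $X(G)\ge\mathcal E(G)$. Given the bits on the forest, solvability prescribes all the other bits. So for $\hat p<1$ we may take $\theta=\max(\hat p,1-\hat p)$.

For $\hat p=1$, add the $N$ possible edges in a uniformly random order. Stopping at an independent binomial time gives $G(n,p)$. The value of $X$ increases, by one, exactly when the new edge falls inside a component.

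Suppose the current graph is bipartite and the next edge falls inside a component whose sides have sizes $i$ and $j$. That component has at least $i+j-1$ edges, so at most $(i-1)(j-1)$ of its missing edges join the two sides. On the other hand, $\binom i2+\binom j2\ge(i-1)(j-1)$ missing edges lie within a side. Thus each increase of $X$ creates an odd cycle with conditional probability at least $1/2$. The graph is still bipartite after $R$ increases with probability at most $2^{-R}$. ∎

A sum of $j$ bits is even with probability $(1+\eta^j)/2$. Hence the disjoint unions of cycles, weighted by $\Pi$, have exponential generating function
$$V(y)=\exp\sum_{j\ge3}\frac{1+\eta^j}{2}\,\frac{y^j}{2j}.$$
For the rest of the core, define
$$K_r(y)=\sum_H\Pi(H)\frac{y^{v(H)}}{v(H)!}.$$
Here $H$ runs over the labelled graphs of excess $r$ with all degrees at least 2 and no component that is a cycle. In particular $K_0=1$. Both $V$ and $K_r$ have nonnegative coefficients.

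**Lemma 2.1.2.**
$$P_r=(1-p)^N\,n!\,w^{n+r}\,[y^n]\Big\{(1-y)V(y)K_r(y)\exp\Big(ny+\frac{y-y^2/2}{w}\Big)\Big\}.$$

**Proof of Lemma 2.1.2.** A graph consists of its tree components and of its core with a rooted tree planted at each vertex. Rooted trees have generating function $T=T(x)$, where $T=xe^T$, and unrooted trees have $T-T^2/2$. A graph of excess $r$ with $j$ tree components has probability $(1-p)^Nw^{n+r-j}$. Since $\Pi$ is multiplicative over components,
$$P_r=(1-p)^N\,n!\,w^{n+r}\,[x^n]\,e^{(T-T^2/2)/w}\,V(T)K_r(T).$$
Now apply Lagrange inversion in the form $[x^n]F(T(x))=[y^n](1-y)e^{ny}F(y)$. ∎

### 2.2. Generating functions

Write $y=e^{-z}$, where $\xi:=\operatorname{Re}z>0$. Summing the series for $V$ gives
$$V(y)=(1-y)^{-1/4}(1-\eta y)^{-1/4}\exp\Big(-\frac{(1+\eta)y}{4}-\frac{(1+\eta^2)y^2}{8}\Big).$$
Therefore
$$V(e^{-z})=\kappa\,e^{-3/8}z^{-1/4}\big(1+O(|z|)\big),\qquad z\to0.\tag{2.2.1}$$
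We need a similar estimate for $K_r$ that is uniform in $r$.

**Lemma 2.2.1.** *We have $0<f_r\le\varepsilon_r$, and $f_r\sim\varepsilon_r/2$ as $r\to\infty$. Moreover, there is $z_0>0$ such that, uniformly for $r\ge0$ and $r|z|\le z_0$,*
$$K_r(e^{-z})=2^{-r}\Big(f_r\,z^{-3r}+O\big(r|z|\,\varepsilon_r\,\xi^{-3r}\big)\Big).\tag{2.2.2}$$

**Proof of Lemma 2.2.1.** The case $r=0$ is trivial, so let $r\ge1$.

**(a)** A *kernel* $M$ consists of vertices $1,\dots,v$, an ordered list of $d_i\ge3$ half-edges at each vertex $i$, and a pairing of all the half-edges into $\mu=v+r$ edges. Give it the weight $\omega(M)=1/(v!\prod_i d_i!)$. Since $2\mu\ge3v$, we have $v=2r-d$ and $\mu=3r-d$ for some $0\le d<2r$. The kernel is cubic exactly when $d=0$.

The total weight of the kernels with a given $d$ is
$$W_d=\frac{(2\mu-1)!!}{v!}\,[t^{3v+d}]\Big(\sum_{j\ge3}\frac{t^j}{j!}\Big)^v.$$
In particular $W_0=\varepsilon_r$. The inner series is dominated coefficientwise by $t^3e^t/6$, and $(6r-2d-1)!!/(2r-d)!$ decreases with $d$. So
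$$W_d\le\frac{(6r-2d-1)!!}{(2r-d)!\;6^{2r-d}}\cdot\frac{(2r)^d}{d!}\le\varepsilon_r\frac{(12r)^d}{d!}.\tag{2.2.3}$$

By the exponential formula, an extra weight $1/2$ per component replaces the formal series $\sum_r\varepsilon_rx^r$ by its square root. Hence
$$f_r=\sum_{M\text{ cubic}}\omega(M)\,2^{-k(M)},\tag{2.2.4}$$
which shows that $0<f_r\le\varepsilon_r$. Stirling's formula gives
$$\varepsilon_r\sim(2\pi r)^{-1/2}(3r/2e)^r,\tag{2.2.5}$$
so $\varepsilon_r$ has the order of $(3/2)^r(r-1)!$. By (1.2),
$$0\le\varepsilon_r-2f_r\le\sum_{k=1}^{r-1}\varepsilon_k\varepsilon_{r-k}=O\Big(\frac{\varepsilon_r}{r}\sum_{k=1}^{r-1}\binom{r-2}{k-1}^{-1}\Big)=O(\varepsilon_r/r).$$

**(b)** Take a graph $H$ counted by $K_r$. Number its vertices of degree at least 3, and order the edges at each of them. This can be done in $v!\prod_id_i!$ ways. Each way displays $H$ as a kernel $M$ whose edges $e$ have been replaced by paths of lengths $\ell_e\ge1$.

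Conversely, $M$, $\ell$ and a labelling of the $|\ell|-r$ vertices of the subdivision determine $H$ with its numbering and orderings, provided the subdivision is a simple graph. Here $|\ell|=\sum_e\ell_e$. Thus
$$K_r(y)=\sum_M\omega(M)\sum_{\ell:\ \text{simple}}\Pi(M,\ell)\,y^{|\ell|-r},\tag{2.2.6}$$
where $\Pi(M,\ell)$ is the solvability probability of the subdivision.

Add up the bits along each path. The system is solvable exactly when the resulting vector $(\chi_e)$ has the form $(x_i+x_j)_{e=ij}$ for some $x\in\{0,1\}^v$. There are $2^{v-k(M)}$ such vectors, and $\Pi(M,\ell)$ is the sum over them of
$$\prod_e\frac{1+(-1)^{\chi_e}\eta^{\ell_e}}2 .$$
For $j\in\{1,3\}$ and either sign, since $\eta\ne1$,
$$\sum_{l\ge j}\frac{1\pm\eta^l}{2}\,y^l=\frac{y^j}{2(1-y)}\pm\frac{(\eta y)^j}{2(1-\eta y)}=\frac{1+O(|z|)}{2z}.$$
Multiply over the $\mu\le 3r$ edges and sum over the vectors. With no simplicity condition imposed, we get
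$$\sum_{\ell:\ \text{all }\ell_e\ge j}\Pi(M,\ell)\,y^{|\ell|-r}=2^{-r-k(M)}z^{-3r+d}\big(1+O(r|z|)\big).\tag{2.2.7}$$

**(c)** Let $K_r^*$ be the part of (2.2.6) in which $M$ is cubic and all $\ell_e\ge3$. Every such subdivision is simple, so (2.2.4) and (2.2.7) give
$$K_r^*(e^{-z})=2^{-r}f_rz^{-3r}\big(1+O(r|z|)\big).$$
The series $K_r-K_r^*$ has nonnegative coefficients, so its modulus at $e^{-z}$ is at most its value at $e^{-\xi}$. At that point we bound $K_r$ from above by dropping the simplicity condition. By (2.2.7) with $j=1$, and by (2.2.3),
$$K_r(e^{-\xi})\le2^{-r}\xi^{-3r}\big(1+O(r\xi)\big)\Big(f_r+\varepsilon_r\sum_{d\ge1}\frac{(12r\xi)^d}{d!}\Big).$$
Subtracting $K_r^*(e^{-\xi})$ leaves $O(2^{-r}\varepsilon_r\,r\xi\cdot\xi^{-3r})$, and (2.2.2) follows. ∎

**Note.** The right side of (2.2.7) involves $\hat p$ only through the error term. The factor $\kappa(\hat p)$ thus comes entirely from the cycles, by (2.2.1).

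### 2.3. Asymptotic formula for $\Pr(S_n>0)$

Put $\Psi(s)=s^3/3+\lambda s^2/2-\lambda^3/6$. For $a>\max(0,-\lambda/2)$,
$$A(\alpha,\lambda)=\frac1{2\pi}\int_{-\infty}^{\infty}s^{1-\alpha}e^{\Psi(s)}\,dt,\qquad s=a+it;\tag{2.3.1}$$
see [3] or the Appendix.

Given $r\ge0$, let $\alpha=3r+1/4$, and let $a$ be the unique positive root of
$$a^2(a+\lambda)=\alpha.$$
Then $a+\lambda>0$ and $a\le|\lambda|+\alpha^{1/3}$. Set
$$\beta=a+\lambda/2,\qquad\sigma=(a^2\beta)^{-1/2},\qquad B_r=2^{-r}\varepsilon_r\,\beta^{-1/2}a^{1-\alpha}e^{\Psi(a)}.$$
We have $\operatorname{Re}\Psi(a+it)=\Psi(a)-\beta t^2$. Since $2\beta=a+(a+\lambda)$ is a sum of two positive numbers,
$$\beta\ge a/2,\qquad\alpha\sigma^2=\frac{a+\lambda}{\beta}\le2,\qquad4\beta^3\ge\sigma^{-2}\ge\frac18.\tag{2.3.2}$$
All errors will be measured against $B_r$.

Choose $L=L(n)$ with $|\lambda|+\ln n=o(L)$ and $L=o(n^{1/12})$.

**Lemma 2.3.1.** *Uniformly for $0\le r\le L^3$,*
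$$P_r=\kappa\,n^{-1/12}\big(c_r(\lambda)+o(B_r)\big).$$

**Proof of Lemma 2.3.1.** Write $\nu=n^{-1/3}$ and $nw=e^\delta$. Then
$$\nu L^4\to0,\qquad\delta=\lambda\nu+O(\nu^2L^2),\qquad a=O(L),\qquad w^r\sim\nu^{3r}.$$
In Lemma 2.1.2 use Cauchy's formula on the circle $y=e^{-z}$, where $z=\nu s=\nu(a+it)$:
$$P_r=Q\,\frac{\nu}{2\pi}\int_{|t|\le\pi/\nu}e^{h(z)-h(0)}(1-y)V(y)\,w^rK_r(y)\,dt.$$
Here
$$h(z)=nz+ny+\frac{y-y^2/2}{w},\qquad Q=(1-p)^N\,n!\,w^ne^{h(0)}.$$

**(a)** We have $h(0)=n+\frac n2e^{-\delta}$ and $-N\ln(1-p)=N\ln(1+w)=\frac n2e^\delta-\frac34+o(1)$. By Stirling's formula,
$$Q\sim\sqrt{2\pi n}\,\exp\big(\tfrac34-n(\sinh\delta-\delta)\big)\sim\sqrt{2\pi n}\;e^{3/4-\lambda^3/6}.$$
Consequently
$$P_r\sim\kappa\,n^{-1/12}\frac{e^{3/8}}{\sqrt{2\pi}}\int F(t)\,dt,\qquad F(t)=e^{h(z)-h(0)-\lambda^3/6}\cdot\frac{(1-y)V(y)}{\kappa e^{-3/8}\nu^{3/4}}\cdot\nu^{3r}K_r(y),$$
where we set $F=0$ for $|t|>\pi/\nu$. By (2.3.1),
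$$c_r(\lambda)=\frac{e^{3/8}}{\sqrt{2\pi}}\int F_0(t)\,dt,\qquad F_0(t)=2^{-r}f_r\,s^{3/4-3r}e^{\Psi(s)}.$$

**(b)** The derivative of $h$ factors: $h'(z)=n(1-e^{-z})(1-e^{-z-\delta})$. For $|s|=O(L)$ this gives $\frac{d}{ds}h(\nu s)=s(s+\lambda)+O(\nu L^3)$, whence
$$h(\nu s)-h(0)-\lambda^3/6=\Psi(s)+o(1).\tag{2.3.3}$$
On the whole circle, with $\rho=e^{-\nu a}$,
$$h(\nu a)-\operatorname{Re}h(z)=\rho\,(1-\cos\nu t)\Big[n+\frac{1-\rho(1+\cos\nu t)}{w}\Big].$$
The bracket is at least $n(1+e^{-\delta}-2e^{-\delta-\nu a})=n\nu(2\beta+o(1))$. Also $1-\cos\nu t\ge2\nu^2t^2/\pi^2$, and $\beta$ is bounded away from 0 by (2.3.2). As $4/\pi^2>1/3$, for large $n$ we obtain
$$\operatorname{Re}h(z)\le h(\nu a)-\beta t^2/3.\tag{2.3.4}$$

**(c)** Let
$$D(t)=B_r\sqrt\beta\,(1+|t|/a)\,e^{-\beta t^2/3}.$$
Then $|F_0|\le D$. We also have $F=O(D)$. This follows from (2.3.4), from (2.3.3) at $s=a$, and from the bounds
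$$|1-y|\le\nu|s|,\qquad|V(y)|\le V(\rho)=O\big((\nu a)^{-1/4}\big),\qquad|K_r(y)|\le K_r(\rho)=O\big(2^{-r}\varepsilon_r(\nu a)^{-3r}\big).$$
For $|t|\le L$ we have $(r+1)|z|=O(\nu L^4)\to0$. So in this range (2.2.1), (2.2.2) and (2.3.3) give $F-F_0=o(D)$ uniformly.

Finally, the substitution $x=t\sqrt\beta$ turns $D(t)\,dt$ into $B_r(1+\sigma|x|)e^{-x^2/3}\,dx$. By (2.3.2), the integral of $D$ is $O(B_r)$, and the part with $|t|>L$ is $o(B_r)$. Hence $\int F_0=O(B_r)$ and $\int F=\int F_0+o(B_r)$. ∎

It remains to study the series (1.4), which no longer involves $n$.

**Lemma 2.3.2.** *The function $c$ is positive and continuous, and it satisfies (1.6). Uniformly in $\lambda\in\mathbb R$, we have $c_r(\lambda)=O(B_r)$ and $\sum_rB_r=O(c(\lambda))$. There is a constant $C$ such that $B_r\le3^{-r}$ for $r\ge C(1+|\lambda|^3)$.*

**Proof of Lemma 2.3.2.** Substituting $t=x/\sqrt\beta$ in (2.3.1), and using $\Psi'(a)=\alpha/a$, we find
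$$c_r=\frac{e^{3/8}}{\sqrt{2\pi}}\,\frac{f_r}{\varepsilon_r}\,J_rB_r,\qquad J_r=\int_{-\infty}^\infty(1+i\sigma x)^{1-\alpha}\exp\Big(i\alpha\sigma x-x^2-\frac{ix^3}{3\beta^{3/2}}\Big)dx.\tag{2.3.5}$$
The integrand is at most $(1+\sqrt8\,|x|)e^{-x^2}$ in modulus, so $J_r=O(1)$. If $\sigma\to0$, then (2.3.2) shows that $\beta\to\infty$ and $\alpha\sigma^3\to0$. Dominated convergence then gives
$$J_r=\sqrt{\frac{\pi}{1+\alpha\sigma^2/2}}+o(1).\tag{2.3.6}$$
This applies when $r\to\infty$. It also applies when $\lambda\to-\infty$, since then $a>|\lambda|$.

Next, (2.2.5) can be written as
$$2^{-r}\varepsilon_r=\gamma_r\sqrt{\frac3{2\pi\alpha}}\,\Big(\frac\alpha4\Big)^re^{-\alpha/3},\qquad\gamma_r\to1.$$
Inserting $\alpha=a^2(a+\lambda)$, we get
$$B_r=\gamma_r\sqrt{\frac{3}{2\pi\alpha\beta}}\;a^{3/4}\Big(\frac{a+\lambda}{4a}\Big)^r\exp\frac{\lambda(a^2-\lambda^2)}{6}.\tag{2.3.7}$$
If $r/(1+|\lambda|^3)\to\infty$, then $a^3\sim3r$ and $\lambda=o(a)$, so $B_r=4^{-r}e^{o(r)}$. This proves the last assertion. The rest is read off from (2.3.5)–(2.3.7).

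*Case $\lambda=O(1)$.* The series $\sum B_r$ and $\sum c_r$ converge locally uniformly, so their sums are continuous. For fixed $r$ and $\lambda$, Lemma 2.3.1 shows that $c_r=\lim n^{1/12}P_r/\kappa\ge0$. By (2.3.6), $c_r>0$ for large $r$. Hence $c>0$, and $\sum B_r=O(c)$ on bounded intervals.

*Case $\lambda\to-\infty$.* The exponential in (2.3.7) is at most 1, and $(a+\lambda)/(4a)=\alpha/(4a^3)\le1/4$. So for $r\ge1$,
$$B_r=O\big(\alpha^{1/2}4^{-r}|\lambda|^{-11/4}\big),$$
and these terms sum to $o(1)$.

For $r=0$ we have $a+\lambda=O(\lambda^{-2})$. Thus $a\sim|\lambda|$, $\beta\sim|\lambda|/2$, and $\Psi(a)=(a+\lambda)^2(2a-\lambda)/6\to0$. It follows that $B_0\sim\sqrt2\,|\lambda|^{1/4}$ and $J_0\to\sqrt\pi$. This gives the first line of (1.6), and $\sum B_r=O(c)$.

*Case $\lambda\to\infty$.* Write $a=\lambda u$ and $\alpha=\lambda^3\tau$, so that $\tau=u^2(u+1)$. Since $r=\alpha/3-1/12$, formula (2.3.7) becomes $B_r=g_re^{\lambda^3\varphi(\tau)}$, where
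$$g_r=\gamma_r\sqrt{\frac3{2\pi\alpha\beta}}\;a^{3/4}\Big(\frac{4u}{u+1}\Big)^{1/12},\qquad\varphi(\tau)=\frac\tau3\ln\frac{u+1}{4u}+\frac{u^2-1}{6}.$$
The factors $g_r$ are uniformly bounded, because $a\le\alpha^{1/3}$ and $\beta\ge a/2$. Differentiation gives
$$\varphi'(\tau)=\frac13\ln\frac{u+1}{4u}.$$
So $\varphi$ is strictly concave, with its maximum at $u=1/3$. At that point
$$\tau=\frac4{27},\qquad\varphi=-\frac4{27},\qquad\varphi''=-\frac34,\qquad\beta=\frac{5\lambda}6,\qquad\alpha\sigma^2=\frac85.$$

By concavity, the terms outside any fixed neighbourhood of $\tau=4/27$ have an exponentially smaller sum. Consecutive values of $\tau$ differ by $3\lambda^{-3}$. Laplace's method therefore yields
$$\sum_rB_r\sim\sqrt{\frac{243}{20\pi\lambda^4}}\Big(\frac\lambda3\Big)^{3/4}\cdot\frac13\sqrt{\frac{8\pi\lambda^3}{3}}\;e^{-4\lambda^3/27}=\sqrt{\frac{18}5}\;3^{-3/4}\lambda^{1/4}e^{-4\lambda^3/27}.$$
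At the maximum, $f_r/\varepsilon_r\to1/2$ and $J_r\to\sqrt{5\pi/9}$. Now (2.3.5) gives the second line of (1.6), and again $\sum B_r=O(c)$. ∎

Sum Lemma 2.3.1 over $r\le L^3$, and bound the two tails by Lemmas 2.1.1 and 2.3.2. The result is
$$\Pr(S_n>0)=\kappa\,n^{-1/12}\big[c(\lambda)(1+o(1))+O(3^{-L^3})\big]+O(\theta^{L^3}).$$
By Lemma 2.3.2, $\big|\ln\big(n^{-1/12}c(\lambda)\big)\big|=O(\ln n+|\lambda|^3)=o(L^3)$. Both tails are thus negligible, and Theorem 1.1 is proved for $G(n,p)$. ∎

## 3. Solvability probability: $G(n,m)$

Let $s_j$ be the solvability probability for $G(n,j)$. An added equation cannot create a solution, so $s_j$ is nonincreasing in $j$. The solvability probability for $G(n,p)$ is
$$P(p)=\sum_j\Pr(\mathrm{Bin}(N,p)=j)\,s_j.$$
Fix $K>1$, and set $p_0=m/N$ and $p_\pm=p_0(1\pm Km^{-1/2})$. Each of these three values corresponds to a parameter $\lambda'=\lambda+O(n^{-1/6})$. Since $\lambda^2=o(n^{1/6})$, we have $\lambda'^3-\lambda^3\to0$. Continuity and (1.6) then give $c(\lambda')\sim c(\lambda)$. By Section 2,
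$$P(p_-)\sim P(p_0)\sim P(p_+)\sim Z:=\kappa\,c(\lambda)\,n^{-1/12}.$$

By Chebyshev's inequality,
$$P(p_-)\ge s_m\Pr(\mathrm{Bin}(N,p_-)\le m)\ge(1-K^{-2})\,s_m.$$

For the opposite bound, the ratio $\Pr(\mathrm{Bin}(N,p_+)=j)/\Pr(\mathrm{Bin}(N,p_0)=j)$ increases with $j$. For $j\le m$ it is therefore at most
$$\Big(\frac{p_+}{p_0}\Big)^m\Big(\frac{1-p_+}{1-p_0}\Big)^{N-m}\le(1+Km^{-1/2})^me^{-K\sqrt m}\to e^{-K^2/2}.$$
Splitting the sum for $P(p_+)$ at $j=m$, we get
$$P(p_+)\le s_m+\big(e^{-K^2/2}+o(1)\big)P(p_0).$$

Together these show that
$$1-e^{-K^2/2}\le\liminf\frac{s_m}{Z}\le\limsup\frac{s_m}{Z}\le\frac1{1-K^{-2}}.$$
Letting $K\to\infty$ completes the proof of Theorem 1.1. ∎

## Appendix

**Proof of (2.3.1).** Let $\beta=a+\lambda/2>0$. For $s=a+u+it$ with $0\le u\le|t|/\sqrt3$,
$$\operatorname{Re}\Psi(s)=\Psi(a)+\Psi'(a)u+\beta(u^2-t^2)+u(u^2/3-t^2)\le\Psi(a)+O(|t|)-\tfrac23\beta t^2.$$
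So the vertical line may be replaced by the two rays leaving $a$ at angles $\pm\pi/3$. On these rays $e^{|\lambda s^2|/2}\,|s^{1-\alpha}e^{s^3/3}|$ is integrable, and we may expand $e^{\lambda s^2/2}$ and integrate term by term. With $\zeta=s^3/3$, Hankel's formula gives
$$\frac1{2\pi i}\int s^{1-\alpha+2k}e^{s^3/3}\,ds=\frac1{2\pi i}\int(3\zeta)^{(2k-\alpha-1)/3}e^\zeta\,d\zeta=\frac{3^{(2k-\alpha-1)/3}}{\Gamma((\alpha+1-2k)/3)}.$$
Multiplying by $e^{-\lambda^3/6}(\lambda/2)^k/k!$ and summing over $k$, we obtain (1.3). ∎

## References

[1] H. Daudé and V. Ravelomanana, Random 2 XORSAT phase transition, *Algorithmica* 59 (2011), 48–65.

[2] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[3] S. Janson, D. E. Knuth, T. Łuczak and B. Pittel, The birth of the giant component, *Random Structures Algorithms* 4 (1993), 233–358.

[4] V. F. Kolchin, *Random Graphs*, Cambridge University Press, 1999.

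[5] É. de Panafieu and V. Ravelomanana, Analytic description of the phase transition of inhomogeneous multigraphs, arXiv:1409.8424.

[6] B. Pittel and J.-A Yeum, How frequently is a system of 2-linear Boolean equations solvable?, *Electron. J. Combin.* 17 (2010), R92; arXiv:1005.1951.

[7] E. M. Wright, The number of connected sparsely edged graphs, *J. Graph Theory* 1 (1977), 317–330.

[8] E. M. Wright, The number of connected sparsely edged graphs III, *J. Graph Theory* 4 (1980), 393–407.
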